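\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\SEnd}{\underline{\operatorname{End}}}
\newcommand{\SExt}{\underline{\operatorname{Ext}}}
\newcommand{\SHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Conf}{Conf}
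\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Rk}{R}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{teor}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Torelli theorem for primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Torelli theorem, Primitive multiple curves, Generalized line bundles, Compactified Jacobian, Nilpotent cone, K3 surfaces}
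\subjclass[2020]{14C34; 14D20; 14H40; 14H60}

\begin{abstract}
Let $X$ be a complex primitive multiple curve of multiplicity $n\ge2$, whose reduced subcurve has positive genus and normal bundle of degree at least $3$. We prove that the Simpson moduli scheme of stable sheaves of generalized rank $n$ and generalized degree $D$ on $X$, together with its theta class, determines $X$ and the class of $\pm D$ modulo $n$. Without the theta class it still determines the subcurve of multiplicity $n-1$. It follows that a K3 surface cut out by quadrics is determined by a single fibre of its Beauville--Mukai system of rank $n\ge4$, regarded as an abstract scheme. We also compute the dimension of the Zariski tangent space at every stable generalized line bundle, in every multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}
The aim of this paper is to recover a non-reduced curve from its compactified Jacobian. We do this for primitive multiple curves of arbitrary multiplicity. Their generalized line bundles and the corresponding moduli were studied by Savarese in \cite{S}, after the case of ribbons had been worked out in \cite{CK}. The result also bears on the study of the nilpotent cone of the Mukai system begun in \cite{DEL}: we show that this cone remembers the K3 surface.

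\subsection*{The Torelli problem for multiple curves}
We work over $\bC$. A primitive multiple curve $X$ of multiplicity $n$ is an irreducible projective curve that looks locally like the divisor $nC$ on a smooth surface, where $C$ is a smooth curve. It has a canonical filtration $C=C_1\subset C_2\subset\dots\subset C_n=X$. We denote by $\cC$ the conormal bundle of $C$ in $X$, by $\delta=-\deg\cC$ the degree of the normal bundle, and by $g$ and $g_n$ the genera of $C$ and $X$. The role of the Jacobian is played by the Simpson moduli scheme $\M(X,D)$ of stable sheaves of generalized rank $n$ and generalized degree $D$. This scheme is projective when $n$ and $D$ are coprime, it is in general reducible and non-reduced, and it carries a natural theta class.

The classical Torelli theorem was extended to stable curves by Namikawa \cite{N} in the irreducible case and by Caporaso and Viviani \cite{CV} in general; see also \cite{APP}. For multiple curves, the literature deals mostly with irreducible components, their multiplicities and tangent spaces \cite{DEL,CK,S,SV,BF}, and we have found no Torelli theorem for $\M(X,D)$ in it. The closest statements are the Torelli theorem for moduli of Higgs bundles \cite{BG}, which recovers the smooth base curve, and Woolf's theorem \cite{W}, according to which the moduli space of one-dimensional sheaves of degree $d\ge3$ on the plane determines $\pm\chi$ modulo $d$.

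Most of the problem lies in the nilpotent structure. The curves $X$ with given $C$ and $\cC$ have many moduli \cite{DR3}; already the non-split ribbons are parametrized by the projective space of $H^1(C,T_C\otimes\cC)$ \cite{BE}. The group $\Pic^0(X)$ sees little of this: it is an extension of the Jacobian of $C$ by a vector group, and its isomorphism class depends only on its dimension and on a subspace of $H^1(C,\sO_C)$. We find the missing information in the nilpotents of $\M(X,D)$, along a component that contains no line bundles.

\subsection*{Structure of the work and main results}
Section \ref{SecGen} fixes the notation and collects the known facts that we use.

Section \ref{SecTan} is about the Zariski tangent space. Let $W(\sF)\subset X$ be the subscheme defined by the first Fitting ideal of a sheaf $\sF$.

\begin{teor}\label{TeorTan}
Assume $n\ge2$ and $\delta>0$, and let $\sF$ be a point of $\M(X,D)$.
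\begin{enumerate}
\item If $\sF$ is a generalized line bundle, then
\[\dim T_\sF\M(X,D)=g_n+\len W(\sF).\]
\item Otherwise $\dim T_\sF\M(X,D)\ge g_n+(2n-1)\delta/3$.
\end{enumerate}
\end{teor}

The dimension in (1) was computed in \cite{CK} for $n=2$, and in \cite[\S5.2]{S} for $n=3$ and for some generalized line bundles, including the generic ones, in higher multiplicity. Arbitrary torsion-free sheaves on ribbons are treated in \cite{SV}.

Section \ref{SecElem} studies the generalized line bundles whose non-free stalks are maximal ideals or duals of maximal ideals. We show that they can be recognized from the local structure of the moduli scheme.

Section \ref{SecTorelli} contains the proof of the main result.

\begin{teor}[Torelli theorem]\label{TeorTorelli}
Let $X$ and $X'$ be primitive multiple curves of multiplicities $n,n'\ge2$. Assume that their reduced subcurves have positive genus and that $\delta,\delta'\ge3$. Let $D$ and $D'$ be any integers.
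\begin{enumerate}
\item There is an isomorphism $\M(X',D')\cong\M(X,D)$ preserving the theta classes if and only if $X'\cong X$ and $D'\equiv\pm D\pmod n$.
\item If $\M(X',D')$ and $\M(X,D)$ are isomorphic as schemes over $\bC$, then $n'=n$, $D'\equiv\pm D\pmod n$, and there is an isomorphism $C'_{n-1}\cong C_{n-1}$ under which $\cC'$ corresponds to $\cC$.
\end{enumerate}
\end{teor}

The idea is to compose an Abel map of $X'$ with the given isomorphism and to follow the points of $X$ where the resulting sheaves are not free. This gives local isomorphisms between $X'$ and $X$, which glue up to a class in $H^1(C,T_C\otimes\cC^{n-1})$. When the theta class is preserved, this class vanishes by the surjectivity of a multiplication map, much as the infinitesimal Torelli theorem follows from Max Noether's theorem.

In Section \ref{SecNil} we take $X=nC$ on a smooth surface. We show that Theorem \ref{TeorTorelli} holds also for the nilpotent cone $\Nil(nC,D)$, that is, the fibre over $nC$ of the support morphism on the moduli scheme of stable sheaves on the surface. For K3 surfaces this morphism is the Beauville--Mukai system.

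\begin{teor}\label{TeorK3}
Let $S$ be a K3 surface and $C\subset S$ a smooth curve such that $|C|$ embeds $S$ as an intersection of quadrics, and let $(S',C')$ be another such pair. If $n\ge4$ and the schemes $\Nil(nC,D)$ and $\Nil(nC',D')$ are isomorphic, then $(S,C)\cong(S',C')$. The same holds for $n=3$ if the isomorphism preserves the theta classes.
\end{teor}

The hypothesis on $(S,C)$ holds, for instance, if $C$ generates $\Pic(S)$ and has genus at least $5$ \cite{SD}.

We do not treat rational reduced subcurves, normal bundles of degree less than $3$, or the strictly semistable boundary that appears when $n$ and $D$ are not coprime. We do not know whether the theta class can be omitted from Theorem \ref{TeorTorelli}(1).

\section{Generalities on multiple curves and their moduli of sheaves}\label{SecGen}
The material of this section is known. Most of it comes from \cite{DR1,DR2} and is summarized in \cite[\S1]{S}. All sheaves of modules are coherent.

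\subsection{Primitive multiple curves}
A \emph{primitive multiple curve} is an irreducible projective Cohen--Macaulay curve $X$ whose reduced subcurve $C$ is smooth and whose nilradical $\sN$ is locally principal. Its multiplicity is the least $n$ such that $\sN^n=0$. The subcurve $C_i$ is defined by $\sN^i$, and $\sN^i/\sN^{i+1}=\cC^i$ for $i<n$. Hence
\begin{equation}\label{EqGenus}
g_n=1+n(g-1)+\tfrac12n(n-1)\delta.
\end{equation}
We always assume $n\ge2$ and $\delta>0$.

Over an affine open $V\subset C$ on which $\cC$ is trivial, $X$ is isomorphic to $V\times\Spec\bC[y]/(y^n)$. So the completed local rings of $X$ are isomorphic to $A=\bC[[x,y]]/(y^n)$, with maximal ideal $\mm=(x,y)$. Two such opens cover $C$, and the gluing automorphism lifts to power series in $y$ because $C$ is smooth. Thus $X$ is the divisor $nC$ on a smooth formal surface $\hat S$. Line bundles on $X$ extend to $\hat S$.

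The \emph{generalized rank} $\Rk(\sF)$ of a sheaf is the length of its generic stalk, and its \emph{generalized degree} is $\Deg(\sF)=\chi(\sF)-\Rk(\sF)(1-g)$. Stability of pure sheaves refers to the slope $\Deg/\Rk$. A \emph{generalized line bundle} is a pure sheaf which is invertible at the generic point. We write $\sF^\vee=\SHom(\sF,\sO_X)$.

\begin{fact}\label{FactBasic}
\noindent
\begin{enumerate}
\item For every sheaf $\sF$ and vector bundle $E$ on $X$,
\[\chi(\sF\otimes E)=\rk(E)\chi(\sF)+\Rk(\sF)\deg(E|_C).\]
\item $X$ is Gorenstein and $\deg(\omega_X|_C)=2g-2+(n-1)\delta$. A pure sheaf $\sF$ is reflexive and satisfies $\SExt^1(\sF,\sO_X)=0$ and $\chi(\sF^\vee\otimes\omega_X)=-\chi(\sF)$. Duality preserves stability and flat families of pure sheaves, and it commutes with base change in such families.
\item The restriction $\Pic(X)\to\Pic(C)$ is surjective. The exponential identifies its kernel with the vector group $H^1(X,\sN)$, which contains $U:=H^1(C,\cC^{n-1})$ as a linear subspace.
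\end{enumerate}
\end{fact}

\subsection{The moduli scheme and its theta class}
Let $\M(X,D)$ be the moduli scheme of stable sheaves of generalized rank $n$ and generalized degree $D$ \cite[Chapter 4]{HL}. It has a universal family \'etale locally, and its tangent space at $\sF$ is $\Ext^1_X(\sF,\sF)$.

Choose a vector bundle $E$ of rank $n$ on $X$ such that $\chi(\sF\otimes E)=0$ for the sheaves $\sF$ in question. The lines $\det R\Gamma(\sF\otimes E)^{-1}$ form a line bundle $\Theta_E$ on $\M(X,D)$. The \emph{theta class} is
\[\theta=\tfrac1n\,c_1(\Theta_E)\in H^2(\M(X,D),\bQ).\]
It does not depend on $E$: the class of $E$ in $K$-theory is determined by $\det E$, which lies in a fixed connected component of $\Pic(X)$.

\begin{rmk}\label{RmkSymm}
Tensoring by a line bundle $\sL$ changes $D$ into $D+n\deg(\sL|_C)$, and duality changes it into $-D-n(n-1)\delta$. Both give isomorphisms of moduli schemes that preserve $\theta$, in the second case by Serre duality. This proves the ``if'' part of Theorem \ref{TeorTorelli}(1).
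\end{rmk}

\subsection{Abel maps}
Let $H\subset\Hilb(X)\times\Hilb(X)\times\Pic(X)$ be the open subscheme of triples $(Z_1,Z_2,\sL)$ such that $Z_1$ and $Z_2$ are finite and disjoint and $\sL\otimes\sI_{Z_1}\otimes\sI_{Z_2}^\vee$ is a point of $\M(X,D)$. The following lemma is standard; compare the use of stable pairs in \cite{BF}.

\begin{lemma}\label{LemAbel}
The morphism $H\to\M(X,D)$ is smooth. Every stable generalized line bundle is the image of a triple with $Z_2=\emptyset$.
\end{lemma}
\begin{proof}
Let $R'\to R$ be a small extension of Artin local algebras. Let $\sF'$ be a flat family over $R'$ whose restriction $\sF$ to $R$ comes from an $R$-point $(Z_1,Z_2,\sL)$ of $H$. Take an affine neighbourhood of $Z_1$ that misses $Z_2$ and trivializes $\sL$. There the inclusion $\sF\to\sO$ lifts to a map $\sF'\to\sO$, by the vanishing in Fact \ref{FactBasic}(2). Looking at the closed fibre, we see that the lift is injective with flat cokernel and is an isomorphism outside $Z_1$. This gives a lift of $Z_1$. The same argument for the dual of $\sF'$ gives a lift of $Z_2$. Gluing $\sF'$, taken outside $Z_1\cup Z_2$, to the structure sheaf by means of these maps gives a lift of $\sL$.

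If $\sF$ is a generalized line bundle and $\sL$ is sufficiently ample, a general map $\sF\to\sL$ is an isomorphism at the generic point. It is then injective, with cokernel of finite length.
\end{proof}

\section{Local geometry: the Zariski tangent space}\label{SecTan}
In this section we prove Theorem \ref{TeorTan}. We work with a subspace of the tangent space, which will be needed again in Section \ref{SecNil}.

Let $\sF$ be a point of $\M(X,D)$. Being pure, it has a resolution
\[0\to E_1\xrightarrow{\varphi}E_0\to\sF\to0\]
by vector bundles of equal rank on $\hat S$. Since $\Rk(\sF)=n$, the divisor of $\det\varphi$ is $X$. The entries of the adjugate matrix of $\varphi$ generate $\Fitt_1(\sF)$, the ideal of $W=W(\sF)$.

Set $\sE=\SExt^1_{\hat S}(\sF,\sF)$. The map $E_0^*\otimes\sF\to E_1^*\otimes\sF$ has kernel $\SEnd(\sF)$ and cokernel $\sE$. As $\deg(E_0|_C)-\deg(E_1|_C)=n\delta$, Fact \ref{FactBasic}(1) gives
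\begin{equation}\label{EqRR}
\chi(\sE)-\chi(\SEnd(\sF))=n^2\delta.
\end{equation}
A local section of $\sE$ is represented by a map $\psi\colon E_1\to E_0$, and it corresponds to the first order deformation $\operatorname{coker}(\varphi+\epsilon\psi)$. The derivative of the determinant defines a map
\[\tau\colon\sE\to\sO_X(X),\qquad\psi\mapsto\operatorname{tr}(\operatorname{adj}(\varphi)\psi),\]
with cokernel $\sO_W(X)$. Let $\sK$ be its kernel and put
\[t(\sF)=h^1(\SEnd(\sF))+h^0(\sK).\]

\begin{lemma}\label{LemT}
We have $\dim\Ext^1_X(\sF,\sF)\ge t(\sF)$, with equality if $\sF$ is a generalized line bundle.
\end{lemma}
\begin{proof}
The sheaf $\SExt^1_X(\sF,\sF)$ is the subsheaf of $\sE$ formed by the deformations that are $\sO_X$-modules. If $\tau(\psi)=0$, then $\det(\varphi+\epsilon\psi)$ is an equation of $X$, and it annihilates the cokernel. Hence $\sK\subset\SExt^1_X(\sF,\sF)$. For a generalized line bundle the latter sheaf has finite support, so $\tau$ kills it and the inclusion is an equality. The local-to-global spectral sequence now gives the statement.
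\end{proof}

Theorem \ref{TeorTan} follows from the Lemma and from the next proposition.

\begin{prop}\label{PropT}
If $\sF$ is a generalized line bundle, then $t(\sF)=g_n+\len W$. Otherwise $t(\sF)\ge g_n+(2n-1)\delta/3$.
\end{prop}
\begin{proof}
Since $\sF$ is stable, $h^1(\SEnd(\sF))=1-\chi(\SEnd(\sF))$. The sheaf $\sO_X(X)$ has graded pieces $\cC^{-n},\dots,\cC^{-1}$, so $1+n^2\delta-\chi(\sO_X(X))=g_n$. Using \eqref{EqRR} we obtain
\begin{equation}\label{EqFirst}
t(\sF)=g_n+\chi(\sO_W(X))+h^1(\sK).
\end{equation}
For a generalized line bundle, $W$ and the support of $\sK$ are finite. This gives the first assertion.

Otherwise the generic stalk of $\sF$ is a sum of cyclic modules of lengths $\lambda_1\ge\lambda_2\ge\dotsb$, and $a=n-\lambda_1$ satisfies $1\le a\le n-1$. Put $\nu=2g-2-\delta$. Generically $\Fitt_1(\sF)$ equals $\sN^a$, so $W$ contains $C_a$ and the kernel of $\sO_W\to\sO_{C_a}$ has finite length. Thus \eqref{EqFirst} gives
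\begin{equation}\label{EqBound1}
t(\sF)-g_n\ge\sum_{i=0}^{a-1}\big((n-i)\delta+1-g\big)=\frac a2\big((2n-a)\delta-\nu\big).
\end{equation}
As $a(2n-a)\ge2n-1$, we are done if $\nu\le0$.

Assume $\nu>0$. The cokernel of the transpose of $\varphi$ is $\SExt^1_{\hat S}(\sF,\sO_{\hat S})\cong\sF^\vee(X)$, so $\sE\cong\sF\otimes\sF^\vee(X)$. Therefore the quotient of $\sE$ by its maximal subsheaf of finite length is $\sE^{\vee\vee}\cong\SEnd(\sF)^\vee(X)$. Let $\ell$ be the length of that subsheaf, and let
\[\rho=\Rk(\SEnd(\sF))=\sum_{i,j}\min\{\lambda_i,\lambda_j\}\ge n+2a.\]
Fact \ref{FactBasic} gives $\chi(\sE)=\ell-\chi(\SEnd(\sF))-\rho\nu$. Hence \eqref{EqRR} becomes
\[\ell-2\chi(\SEnd(\sF))=n^2\delta+\rho\nu.\]
Any subsheaf of finite length of $\sE$ lies in $\sK$, so $h^0(\sK)\ge\ell\ge\ell/2$. Since $g_n=1+(n^2\delta+n\nu)/2$, we get
\begin{equation}\label{EqBound2}
t(\sF)-g_n\ge\tfrac12(\rho-n)\nu\ge a\nu.
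\end{equation}
Adding twice \eqref{EqBound1} to \eqref{EqBound2} gives $3(t(\sF)-g_n)\ge a(2n-a)\delta\ge(2n-1)\delta$.
\end{proof}

\section{Elementary generalized line bundles}\label{SecElem}
An isomorphism between moduli schemes has no modular meaning a priori. The purpose of this section is to find an open set of sheaves whose images we can control.

\begin{defi}
A generalized line bundle is \emph{elementary} if each of its completed stalks is isomorphic to $A$, to $\mm$ or to $\mm^\vee\cong(x,y^{n-1})$.
\end{defi}

The modules $\mm$ and $\mm^\vee$ are isomorphic only for $n=2$. Indeed, the quotient of $\mm^\vee$ by the kernel of $y$ is cyclic, while the corresponding quotient of $\mm$ is not cyclic for $n\ge3$.

\subsection{Local structure}
Let $R_h$ be the algebra that represents factorizations of $y^n$ into two monic polynomials of degrees $h$ and $n-h$. Thus $R_h\cong R_{n-h}$ is the cohomology ring of the Grassmannian of $h$-planes in $\bC^n$, and $R_1=\bC[y]/(y^n)$. The next lemma is essentially known. The components of $\Hilb(X)$ were found by Luan \cite{L}, and for Higgs bundles the algebras $R_h$ and their lengths appear in \cite{Ha,HH}.

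\begin{lemma}\label{LemGeneric}
For $\sF$ in a dense subset of the locus of stable generalized line bundles, the non-free completed stalks of $\sF$ have the form $(x,y^{h_i})$ in suitable coordinates, with $1\le h_i\le n-1$. At any $\sF$ with stalks of this form, the completed local ring of $\M(X,D)$ and $\bigotimes_iR_{h_i}$ become isomorphic after adjoining power series variables to both.
\end{lemma}
\begin{proof}
By Lemma \ref{LemAbel} we may work on $\Hilb^d(X)$. Locally it is cut out by $d$ equations in the Hilbert scheme of a smooth surface, so its components have dimension at least $d$. By \cite{Br}, the punctual Hilbert scheme of length $h$ of the plane is irreducible of dimension $h-1$, and the ideals $(x-q(y),y^h)$ form a dense open subset of it. Subschemes of $X$ with $s$ points of lengths $h_1,\dots,h_s$ depend on at most $s+\sum(h_i-1)=d$ parameters. It follows that a general member of each component is a disjoint union of subschemes $(x-q(y),y^h)$. Necessarily $h\le n$, and the ideal is invertible if $h=n$. A change of coordinates makes $q=0$.

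The deformations of $(x,y^h)$ in the plane are the ideals $(x-q(y),p(y))$, with $p$ monic of degree $h$ and $\deg q<h$. Such a subscheme lies in $X$ if and only if $p$ divides $y^n$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{LemHorizontal}
Let $\sF$ be a generalized line bundle such that $W(\sF)$ is a subscheme of $C$. Then each non-free completed stalk of $\sF$ is isomorphic to $(x^e,y)$ or to its dual, where $e$ is the length of $W(\sF)$ at the point.
\end{lemma}
\begin{proof}
Take a minimal presentation of the stalk over $\bC[[x,y]]$ by a square matrix $\varphi$ of size $m\ge2$. Its minors of size $m-1$ generate $(x^e,y)$ and vanish to order at least $m-1$, so $m=2$. By Weierstrass preparation and division, row and column operations bring $\varphi$ to the form
\[\begin{pmatrix}y-p&u\\v&w\end{pmatrix},\qquad p,u,v\in x^e\bC[[x]].\]
Its determinant is $y^n$ times a unit. Evaluating the determinant and its $y$-derivative at $y=p$, we find that $uv$ is $p^n$ times a unit and that $p^{n-1}$ divides $w(x,p)$. Moreover $(u,v,w(x,p))=(x^e)$. If both $u$ and $v$ had order greater than $e$, then $w(x,p)$ would have order $e$. Then $n=2$ and $p$ would have order $e$, so $uv$ would have order $2e$, a contradiction.

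Transposing $\varphi$ amounts to dualizing the stalk, so we may assume that $u$ has order $e$. Column operations make the first row equal to $(y,x^e)$. The determinant then shows that $y$ divides the lower left entry, so row operations make the second row equal to $(0,y^{n-1})$. This matrix presents the dual of $(x^e,y)$.
\end{proof}

The last lemma measures how far a point of $X$ is determined by the isomorphism class of its ideal.

\begin{lemma}\label{LemGraph}
Let $R$ be a complete noetherian local $\bC$-algebra and put $A_R=R[[x,y]]/(y^n)$. Let $\xi,\eta,\xi',\eta'$ be non-units of $R$ with $\eta^n=\eta'^n=0$. Any isomorphism of $A_R$-modules from $I=(x-\xi,y-\eta)$ to $I'=(x-\xi',y-\eta')$ is multiplication by
\[u\Big(1+\frac{c\,h}{x-\xi}\Big),\qquad h=y^{n-1}+y^{n-2}\eta+\dots+\eta^{n-1},\]
where $u,c\in A_R$ and $u$ is a unit. Moreover
\[\eta'=\eta\qquad\text{and}\qquad\xi'=\xi-n\,c(\xi',\eta)\,\eta^{n-1}.\]
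\end{lemma}
\begin{proof}
The element $x-\xi$ is a nonzerodivisor. Since $y^n=(y-\eta)h$ in $R[y]$, the annihilator of $y-\eta$ in $A_R/(x-\xi)$ is generated by $h$. Hence every map $I\to A_R$ is multiplication by a fraction $u+c_0h/(x-\xi)$, and its image is generated by $u(x-\xi)+c_0h$ and $u(y-\eta)$. If the image is $I'$, reduction modulo the maximal ideal of $R$ shows that $u$ is a unit. Put $c=c_0/u$ and evaluate the two generators at $(\xi',\eta')$.
\end{proof}

\subsection{Behaviour under isomorphisms}\label{SubSecSetup}
From here to the end of Section \ref{SecTorelli}, the curves $X$ and $X'$ satisfy the hypotheses of Theorem \ref{TeorTorelli}, and
\[\Phi\colon\M(X',D')\to\M(X,D)\]
is an isomorphism of schemes. The invariants of $X'$ are marked with a prime.

Let $b$ be the integer such that $1\le b\le n'$ and $b\equiv\Deg(\sO_{X'})-D'\pmod{n'}$. The ideal $\sI_\Sigma$ of a set $\Sigma$ of $b$ distinct reduced points of $X'$ is stable. Indeed, its proper pure quotients are the ideals of $\Sigma$ in the subcurves $C'_i$ (see \cite[\S2.2]{S}). Their slopes are $-(i-1)\delta'/2-b/i$, and these exceed the slope of $\sI_\Sigma$ because $b<n'\delta'/2$.

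Let $Y=\Conf_b(X')\subset(X')^b$ be the open subscheme of tuples of distinct points. Let $\Pi$ be the component of $\Pic(X')$ for which $\Deg(L\otimes\sI_\Sigma)=D'$. By Lemma \ref{LemAbel} the Abel map
\[a'\colon Y\times\Pi\to\M(X',D'),\qquad(\Sigma,L)\mapsto L\otimes\sI_\Sigma,\]
is smooth. We put $\Psi=\Phi\circ a'$. It is invariant under permutations of the $b$ points.

\begin{prop}\label{PropElem}
We have $n=n'$ and $g_n=g'_{n'}$. Every sheaf in the image of $\Psi$ is an elementary generalized line bundle with exactly $b$ non-free stalks.
\end{prop}
\begin{proof}
It is enough to treat the case $g'_{n'}+n'\le g_n+n$. In the opposite case, the first assertion applied to $\Phi^{-1}$ gives a contradiction.

The image $T$ of $\Psi$ is open and irreducible. By Theorem \ref{TeorTan}(1) for $X'$, all its tangent spaces have dimension $g'_{n'}+b\le g_n+n$. Since $(2n-1)\delta/3>n$, Theorem \ref{TeorTan} for $X$ shows that $T$ consists of generalized line bundles and that $\len W(\sF)$ is constant on $T$.

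We attach three numbers to a non-reduced complete local ring $R$: the embedding codimension $\cod R$; the greatest exponent $\nil R$ for which the power of the nilradical is non-zero; and the least order $\ord R$ of an equation in a minimal presentation of $R$. They do not change when we adjoin power series variables. By Lemma \ref{LemGeneric} for $X'$, at every point of $T$ they are
\[\cod=b,\qquad\nil=b(n'-1),\qquad\ord=n'.\]

For $k\le n/2$ we have $R_k=\bC[e_1,\dots,e_k]/(s_{n-k+1},\dots,s_n)$, where $\sum s_mz^m=(1+e_1z+\dots+e_kz^k)^{-1}$. Give $e_i$ weight $i$. Then $s_m$ contains every monomial of weight $m$. So the relations have no linear terms, and $s_{n-k+1}$ has order $\lfloor n/k\rfloor$. The top weight of $R_k$ is $k(n-k)$, and $e_1^{k(n-k)}\neq0$.

Now let $\sF\in T$ be as in the first assertion of Lemma \ref{LemGeneric} for $X$. Put $k_i=\min\{h_i,n-h_i\}$ and $k=\max_ik_i$. We get
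\[b=\sum_ik_i,\qquad b(n'-1)=\sum_ik_i(n-k_i)\ge b(n-k),\qquad n'\le n/k.\]
Hence $k(n-k+1)\le n$, that is, $(k-1)(n-k)\le0$. So all the $k_i$ equal $1$, and $n=n'$. The first Fitting ideal of $(x,y^{h_i})$ is $(x,y^{k_i})$, so $W(\sF)$ consists of $b$ reduced points. Comparing tangent spaces, we find $g_n=g'_{n'}$.

Fitting ideals commute with base change. So the schemes $W(\sF)$ form a finite family of constant length $b$ over $T_{\mathrm{red}}$, which is therefore flat. A dense set of its fibres lies in $C$, hence all of them do. Thus Lemma \ref{LemHorizontal} applies to every $\sF\in T$, and it remains to exclude $e\ge2$.

If $e\ge2$, the ideals $I_t=(x^e,y-tx^{e-1})$ of $A$ form a flat family of colength $e$, because $n(e-1)\ge e$. Replace the stalk of $\sF$ by $I_t$, or by $I_t^\vee$, and leave $\sF$ unchanged elsewhere. We obtain a family $\sF_t$ with $\sF_0=\sF$, so $\sF_t\in T$ for general $t$. The Koszul relation shows that $I_t\subset\Fitt_1(I_t)=\Fitt_1(I_t^\vee)$. As the length of $W$ is constant, $I_t$ must be the ideal of $W(\sF_t)$ at this point. But $y\notin I_t$ for $t\ne0$, which contradicts $W(\sF_t)\subset C$.
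\end{proof}

\section{The Torelli theorem}\label{SecTorelli}
We now prove Theorem \ref{TeorTorelli}, keeping the notation of \S\ref{SubSecSetup}. After a lemma on configuration spaces, we recover first $C$, then $C_{n-1}$ and finally $X$.

\subsection{Configuration spaces}
The Abel map is defined only outside the diagonals $\Delta_{ij}$. The following lemma will show that the data obtained from it have no poles along them.

\begin{lemma}\label{LemConf}
Let $C$ be a smooth projective curve of genus $g\ge1$.
\begin{enumerate}
\item The classes of the diagonals $\Delta_{ij}$ and of the fibres of the projections $\pr_i$ are linearly independent in $H^2(C^b,\bQ)$.
\item If $L_1,\dots,L_b$ are line bundles on $C$ of non-positive degrees, not all zero, then $L_1\boxtimes\dots\boxtimes L_b$ has no non-zero regular section on $\Conf_b(C)$.
\item Let $L$ be a line bundle on $C$. Assume that $\deg L<0$, or that $L=\sO_C$ and $g\ge2$. Then every section over $\Conf_b(C)$ of a $\pr_1^*L$-torsor on $C^b$ extends to $C^b$.
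\item If $\gamma\in H^1(C,\sO_C)$ and $\sum_j\pr_j^*\gamma$ vanishes on $\Conf_b(C)$, then $\gamma=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Among these classes, only $\Delta_{ij}$ has a non-zero K\"unneth component in $\pr_i^*H^1\otimes\pr_j^*H^1$, and the fibre classes are independent.

(2) We use induction on $b$. A non-zero section cannot be regular on $C^b$. So it has a pole of some order $k\ge1$ along a diagonal $\Delta_{ij}$. Its leading coefficient is a non-zero section on $\Conf_{b-1}(C)$ of a bundle of the same kind, in which $L_i$ and $L_j$ are replaced by $L_i\otimes L_j\otimes T_C^k$. This contradicts the inductive hypothesis.

(3) If the section had a pole of order $k\ge1$ along $\Delta_{ij}$, its leading coefficient would not depend on the local trivialization of the torsor. It would be a non-zero section of $\pr_1^*L\otimes\pr_i^*T_C^k$ on the open subset $\Conf_{b-1}(C)$ of $\Delta_{ij}$, against (2).

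(4) If $g\ge2$, the class vanishes on $C^b$ by (3), and we apply the K\"unneth formula. If $g=1$, its restriction to a curve $z\mapsto(z+z_1,\dots,z+z_b)$, with the $z_j$ distinct, is $b\gamma$.
\end{proof}

\subsection{The reduced subcurve}
By Proposition \ref{PropElem} and Lemma \ref{LemAbel}, the morphism $\Psi$ lifts to $H$ \'etale locally. So $Y\times\Pi$ is covered by \emph{charts}. A chart consists of a connected scheme $V$ \'etale over $Y\times\Pi$, morphisms $f_1,\dots,f_b\colon V\to X$ with disjoint graphs, and a line bundle $\sL$ on $X\times V$, such that $\Psi|_V$ classifies the family
\[\sL\otimes\sJ_1\otimes\dots\otimes\sJ_b,\]
where $\sJ_j$ is the ideal of the graph of $f_j$ or its dual. For $n=2$ we use only ideals.

Let $B=\Conf_b(C')=Y_{\mathrm{red}}$. Let $y_1,\dots,y_b$ be local generators of the nilradical of $\sO_Y$, coming from the $b$ factors.

\begin{prop}\label{PropRed}
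\noindent
\begin{enumerate}
\item The morphisms $f_j$ of each chart have a unique numbering such that $f_j^*y$ is a unit multiple of $y_j$, modulo the square of the nilradical.
\item There is an isomorphism $\sigma\colon C'\to C$ such that $f_j=\sigma\circ\pr_j$ on $V_{\mathrm{red}}$, for all charts. Over each $L\in\Pi$, the maps on conormal bundles given by (1) come from an isomorphism $\sigma^*\cC\cong\cC'$.
\item Either all the $\sJ_j$ of all the charts are ideals, or all of them are duals of ideals.
\end{enumerate}
\end{prop}
\begin{proof}
The pull-back of the nilradical under a smooth morphism generates the nilradical. Applying this to $a'$ and to $H\to\M(X,D)$, we see that the functions $\eta_j=f_j^*y$ generate the ideal $(y_1,\dots,y_b)$. Write $\eta_j\equiv\sum_ia_{ji}y_i$ modulo the square of this ideal, where the $a_{ji}$ are functions on the smooth variety $V_{\mathrm{red}}$. The matrix $(a_{ji})$ is invertible. For $i\ne k$, the coefficient of $y_i^{n-1}y_k$ in the equation $\eta_j^n=0$ gives $na_{ji}^{n-1}a_{jk}=0$. So each row has exactly one non-zero entry. This proves (1).

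By Lemma \ref{LemGraph}, applied to the duals where necessary, the $\eta_j$ and the restrictions of the $f_j$ to $V_{\mathrm{red}}$ do not depend on the chart. We obtain morphisms $\bar f_j\colon B\times\Pi\to C$ and isomorphisms $\bar f_j^*\cC\cong\pr_j^*\cC'$. The symmetric group permutes them, because $\Psi$ is symmetric. Whether $\sJ_j$ is an ideal or a dual is locally constant on $B\times\Pi$, hence constant, and by symmetry it does not depend on $j$. This proves (3).

Fix $L\in\Pi$. As $g\ge1$, the restriction of $\bar f_1$ to $B\times\{L\}$ extends to a morphism $f\colon(C')^b\to C$, and
\begin{equation}\label{EqDiag}
f^*\cC\cong\pr_1^*\cC'\Big(\sum m_{ij}\Delta_{ij}\Big)
\end{equation}
for some integers $m_{ij}$. By Lemma \ref{LemConf}(1), $f$ is not constant, so $g'\ge g$. The same argument for $\Phi^{-1}$ gives $g\ge g'$. So $g=g'$, and $\delta=\delta'$ by \eqref{EqGenus}.

We claim that $f$ factors through a projection. For $g\ge2$ this holds because non-constant maps $C'\to C$ are rigid. For $g=1$, let $\lambda$ be the linear part of $f$, and let $Q$ and $Q'$ be the Hermitian forms of $\cC$ and $\cC'$, which are non-degenerate. A non-zero vector $w=(w_0,\dots,w_0)$ lies in the kernel of the Hermitian form of every diagonal. So \eqref{EqDiag} gives $Q(\lambda v,\lambda w)=Q'(v_1,w_0)$ for all $v=(v_1,\dots,v_b)$. Hence $\lambda w\ne0$, and $\lambda v$ depends only on $v_1$. This proves the claim.

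Write $f=\sigma\circ\pr_i$. By \eqref{EqDiag} and Lemma \ref{LemConf}(1), we have $i=1$, all the $m_{ij}$ vanish, and $\deg\sigma=\delta'/\delta=1$. In particular the isomorphism $f^*\cC\cong\pr_1^*\cC'$ extends to $(C')^b$, so it comes from an isomorphism $\sigma^*\cC\cong\cC'$. Since $g\ge1$ and $\delta\ne0$, only finitely many isomorphisms $\sigma$ have this property. As $\Pi$ is irreducible, $\sigma$ does not depend on $L$. The statement for the other $f_j$ follows by symmetry.
\end{proof}

From now on we identify $C'$ with $C$ by means of $\sigma$. Composing $\Phi$ with duality if necessary, we assume that all the $\sJ_j$ are ideals. Then both $D$ and $D'$ are congruent to $-n(n-1)\delta/2-b$ modulo $n$. For the original degrees this means
\begin{equation}\label{EqDeg}
D'\equiv\pm D\pmod n.
\end{equation}

\subsection{The subcurve of multiplicity $n-1$}
For $1\le k\le n$, let $\cM_k$ be the sheaf of sets on $C$ formed by the local morphisms from $C'_k$ to $X$ that induce the identity of $C$. The local product structure of $X$ shows that $\cM_{k+1}\to\cM_k$ is surjective. It is therefore a torsor under $\SHom(\Omega_X|_C,\cC'^k)$. The conormal sequence gives
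\[0\to T_C\otimes\cC'^k\to\SHom(\Omega_X|_C,\cC'^k)\to\cC^{-1}\otimes\cC'^k\to0.\]
Let $\cM_{k+1}^\flat$ be the quotient of $\cM_{k+1}$ by $T_C\otimes\cC'^k$. We obtain a tower
\begin{equation}\label{EqTower}
\cM_n\to\cM_n^\flat\to\cM_{n-1}\to\dots\to\cM_2\to\cM_2^\flat=\SHom(\cC,\cC'),
\end{equation}
in which each arrow is a torsor under a line bundle of negative degree.

Fix $L\in\Pi$ and use the corresponding isomorphism to identify $\cC'$ with $\cC$. Put
\[\cS=T_C\otimes\cC^{n-1}.\]
Let $Y_j\subset Y\times\{L\}$ be the subscheme where $y_i=0$ for all $i\ne j$. It is an open subscheme of $X'\times C^{b-1}$, with reduction $B$.

\begin{prop}\label{PropTower}
There is a global section of $\cM_n^\flat$, lying over the isomorphism $\cC\cong\cC'$, with the following property. If $P\subset\cM_n$ is the $\cS$-torsor of its lifts, then for all charts and all $j$ the restriction of $f_j$ to $Y_j$ is a local section of $\pr_j^*P$.
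\end{prop}
\begin{proof}
Morphisms from $C'_k\times C^{b-1}$ to $X$ that extend $\pr_1$ form a tower of \'etale sheaves on $C^b$ analogous to \eqref{EqTower}. Its line bundles are the pull-backs under $\pr_1$ of those of \eqref{EqTower}. On $Y_1$ the function $\eta_1$ generates the nilradical. So, by Lemma \ref{LemGraph}, the morphisms $f_1|_{Y_1}$ of two charts differ by a local section of $\pr_1^*\cS$. They therefore define a section over $B$ at the level of $\cM_n^\flat$, and hence at all lower levels.

We show, going up the tower, that these sections are pulled back from $C$. At the bottom this is Proposition \ref{PropRed}(2). Suppose that it holds at some level. The lifts to the next level form the pull-back of a torsor on $C$ under a line bundle of negative degree. By Lemma \ref{LemConf}(3), our section of this torsor extends to $C^b$. It is constant on the fibres of $\pr_1$, which are connected and projective, so it comes from $C$.

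This proves the statement for $j=1$. By the symmetry of $\Psi$, the same section works for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeorTorelli}(2)]
The section given by the Proposition maps to a section of $\cM_{n-1}$, that is, to a morphism $C'_{n-1}\to C_{n-1}$. It induces isomorphisms on all the graded pieces of the nilpotent filtration, so it is an isomorphism. The remaining assertions are contained in Propositions \ref{PropElem} and \ref{PropRed} and in \eqref{EqDeg}.
\end{proof}

\subsection{The whole curve}
For the same reason, a global section of $P$ is an isomorphism $X'\to X$. So we have to show that the class
\[\varepsilon=[P]\in H^1(C,\cS)\]
vanishes when $\Phi$ preserves the theta classes. For this we use the line bundles $\sL$ of the charts.

The fibre of $\cS$ at $z\in C$ is the space of simple polar parts at $z$ of sections of $\cC^{n-1}$. Taking their cohomology classes gives a map
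\[\iota\colon\cS\to U\otimes\sO_C,\qquad U=H^1(C,\cC^{n-1}).\]
Consider two charts, indexed by $r$ and $r'$, and restrict them to the reduced scheme $B\times\Pi$. There $\eta_j=0$. By Lemma \ref{LemGraph}, an isomorphism between the two families is a rational section of $\sL_{r'}\otimes\sL_r^{-1}$ which is a generator outside the graphs. Near the $j$-th graph it is a generator multiplied by $1+c\,y^{n-1}/(x-\xi)$. The polar part of this expression is a local section $c_{j,rr'}$ of $\pr_j^*\cS$. Let $\lambda_r$ be the morphism to $\Pic(X)$ defined by $\sL_r$. With a suitable choice of the sign of $\iota$, we get
\begin{equation}\label{EqCocycle1}
\lambda_{r'}-\lambda_r=\sum_j\iota(c_{j,rr'}),
\end{equation}
an equality of maps to $U\subset\Pic(X)$. The last formula of Lemma \ref{LemGraph} says that
\begin{equation}\label{EqCocycle2}
f_{j,r'}-f_{j,r}=-n\,c_{j,rr'}\qquad\text{on }Y_j.
\end{equation}

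By \eqref{EqCocycle1}, the restrictions of the $\sL_r$ to $C$ define a global morphism $\bar\lambda\colon B\times\Pi\to\Pic(C)$. Let $J$ be the Jacobian of $C$, and identify every component of $\Pic(C)$ with $J$. Define $l,s\colon B\times\Pi\to J$ by $l(\Sigma,L)=L|_C$ and $s(\Sigma,L)=\sO_C(\Sigma)$. The morphism $\bar\lambda$ is constant on the fibres of $\Pi\to J$, which are affine spaces. So it comes from a morphism $C^b\times J\to J$, which is symmetric in the $b$ points. Therefore
\[\bar\lambda=\alpha l+\mu s+\text{constant}\]
for two endomorphisms $\alpha$ and $\mu$ of $J$.

\begin{lemma}\label{LemMu}
Assume that $\Phi$ preserves the theta classes. If $n\ge3$, then $\mu=0$. If $n=2$, the same holds after possibly composing $\Phi$ with duality.
\end{lemma}
\begin{proof}
Over the reduced base, the family $\sL\otimes\sI_\Sigma$ is filtered by the subsheaves $\sN^i\sL$, with $i\ge1$. The graded pieces are $\sL|_C(-\Sigma)$ and $\sL|_C\otimes\cC^i$, for $1\le i\le n-1$. The factors $1+c\,y^{n-1}/(x-\xi)$ act trivially on them. So the pull-back of $\Theta_E$ can be computed from these pieces, with $\sL|_C$ replaced by the pull-back under $\bar\lambda$ of a Poincar\'e bundle on $C\times J$.

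Let $\theta_J$ be the class of the principal polarization. Modulo classes pulled back from $B$, we obtain
\[\Psi^*\theta\equiv(\bar\lambda-s)^*\theta_J+(n-1)\bar\lambda^*\theta_J\equiv\tfrac1n(n\bar\lambda-s)^*\theta_J.\]
The same formula holds for $a'$, with $l$ in place of $\bar\lambda$. Hence
\[\big(n\alpha l-(1-n\mu)s\big)^*\theta_J\equiv(nl-s)^*\theta_J.\]
Let $\langle\,,\rangle$ be the intersection form on $H_1(J,\bQ)$. The map $\Pi\to J$ is a homotopy equivalence, and $s_*\colon H_1(B,\bQ)\to H_1(J,\bQ)$ is surjective. Comparing K\"unneth components, we find
\[\langle\alpha v,\alpha w\rangle=\langle v,w\rangle=\langle\alpha v,(1-n\mu)w\rangle\qquad\text{for all }v,w\in H_1(J,\bQ).\]
So $\alpha$ is unitary for the Hermitian form of $\theta_J$, and $\alpha=1-n\mu$.

We conclude as in Serre's lemma on level structures. The endomorphism $\mu=(1-\alpha)/n$ is normal. Its eigenvalues on $H_1(J,\bZ)\otimes\bC$ form a Galois-stable set of algebraic integers of absolute value at most $2/n$. For $n\ge3$ they all vanish, so $\mu=0$. For $n=2$, a non-zero eigenvalue must have absolute value $1$. Being of the form $(1-\zeta)/2$ with $|\zeta|=1$, it equals $1$. Thus $\mu$ is an orthogonal projector. As a Jacobian is indecomposable as a principally polarized abelian variety, $\mu$ is $0$ or $1$.

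Finally, let $n=2$ and write the dual of $\sL\otimes\sI_\Sigma$ as $\sL_1\otimes\sI_\Sigma$. Its quotient $\sL_1|_C(-\Sigma)$ is the dual on $X$ of the subsheaf $\sL|_C\otimes\cC$, namely $\sL|_C^{-1}$. So duality replaces $\bar\lambda$ by $s-\bar\lambda$, and $\mu$ by $1-\mu$.
\end{proof}

\begin{lemma}\label{LemNoether}
The map $\iota_*\colon H^1(C,\cS)\to U\otimes H^1(C,\sO_C)$ is injective.
\end{lemma}
\begin{proof}
Put $G=\cS^{-1}=\omega_C\otimes\cC^{1-n}$. By Serre duality $U=H^0(G)^*$, and $\iota$ is the transpose of the evaluation map, up to sign. So $\iota_*$ is the transpose of the multiplication map
\[H^0(G)\otimes H^0(\omega_C)\to H^0(G\otimes\omega_C),\]
and we must show that the latter is surjective. This is clear for $g=1$.

For $g\ge2$ we use Green's $H^0$ Lemma \cite[Theorem 4.e.1]{G}: if $L_1$ and $L_2$ are line bundles on $C$, $L_1$ is base point free and $h^1(L_2\otimes L_1^{-1})\le h^0(L_1)-2$, then $H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is surjective. Take $L_1=\omega_C$ and $L_2=G$. The bundle $\omega_C\otimes\cC^{n-1}$ has degree at most $2g-5$. By Clifford's theorem, $h^1(\cC^{1-n})=h^0(\omega_C\otimes\cC^{n-1})\le g-2$, as required.
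\end{proof}

\begin{proof}[Proof of Theorem \ref{TeorTorelli}(1)]
In view of Remark \ref{RmkSymm} and of \eqref{EqDeg}, it remains to prove that $X'\cong X$ when $\Phi$ preserves the theta classes. By Lemma \ref{LemMu} we may assume $\mu=0$. We form $P$ and $\varepsilon$ for this $\Phi$.

The morphism $\bar\lambda$ is constant on $B\times\{L\}$. After a common translation, the restrictions of the $\lambda_r$ to $B\times\{L\}$ thus take values in the vector group $H^1(X,\sN)$. Compose them with a linear projection onto $U$. Then \eqref{EqCocycle1} shows that $\sum_j\iota(c_{j,rr'})$ is a coboundary with values in $U\otimes\sO_B$. By \eqref{EqCocycle2} and Proposition \ref{PropTower}, the cocycle $-n\,c_{j,rr'}$ represents $\pr_j^*\varepsilon$. Hence
\[\sum_j\pr_j^*(\iota_*\varepsilon)=0\qquad\text{in }U\otimes H^1(B,\sO_B).\]
Lemma \ref{LemConf}(4) gives $\iota_*\varepsilon=0$, and Lemma \ref{LemNoether} gives $\varepsilon=0$. So $P$ has a global section, which is an isomorphism $X'\to X$.
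\end{proof}

\section{Nilpotent cones}\label{SecNil}
In this last section we apply the Torelli theorem to fibres of integrable systems. Let $C$ be a smooth connected projective curve on a smooth quasi-projective surface $S$, and let $X=nC$, so that $\delta=C^2$. The \emph{nilpotent cone} $\Nil(X,D)$ is the moduli scheme of stable sheaves on $S$ of generalized degree $D$ whose Fitting support is $X$. A sheaf is annihilated by its zeroth Fitting ideal, so $\Nil(X,D)$ is a closed subscheme of $\M(X,D)$ with the same points. In particular it has a theta class.

\begin{prop}\label{PropNil}
Theorems \ref{TeorTan} and \ref{TeorTorelli} hold with $\Nil$ in place of $\M$.
\end{prop}
\begin{proof}
The Fitting support of a flat family of generalized line bundles on $X$ is a flat family of divisors on $S$. It agrees with the constant family $X$ on the fibrewise dense open set where the sheaves are invertible, hence everywhere. So the two schemes coincide on the open locus of generalized line bundles.

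Take for $\hat S$ the completion of $S$ along $C$. The map $\tau$ of Section \ref{SecTan} is the derivative of the Fitting support. So the tangent space to $\Nil(X,D)$ at any point $\sF$ has dimension $t(\sF)$, and Proposition \ref{PropT} gives Theorem \ref{TeorTan}. The isomorphisms of Remark \ref{RmkSymm} preserve Fitting supports. Apart from these facts, Sections \ref{SecElem} and \ref{SecTorelli} use only the locus of generalized line bundles.
\end{proof}

If $S$ is the total space of a line bundle $L$ on $C$, then $\Nil(nC,D)$ is the zero fibre of the Hitchin map on the moduli scheme of stable $L$-twisted Higgs bundles of rank $n$ and degree $D$. In this case $\cC=L^{-1}$ determines $X$, so the theta class is not needed.

\begin{cor}
Consider curves $C$ of positive genus, line bundles $L$ of degree at least $3$ and ranks $n\ge2$. The stable $L$-twisted nilpotent cone, as an abstract scheme, determines $n$, the pair $(C,L)$ and the class of $\pm D$ modulo $n$, and it is determined by these data.
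\end{cor}

\begin{proof}[Proof of Theorem \ref{TeorK3}]
Since $C$ is very ample, $g\ge3$ and $\delta=2g-2\ge4$, and likewise for $C'$. In both cases of the statement, Proposition \ref{PropNil} gives an isomorphism of curves $3C\cong3C'$. So it is enough to recover $(S,C)$ from the abstract curve $3C$.

The line bundle $L=\sO_S(C)|_{3C}$ satisfies $L^3\cong\omega_{3C}$ and $L|_C\cong\omega_C$. These two properties characterize it, because the kernel of $\Pic(3C)\to\Pic(C)$ has no torsion. Since $H^0(\sO_S(-2C))=H^1(\sO_S(-2C))=0$, restriction gives an isomorphism $H^0(S,\sO_S(C))\cong H^0(3C,L)$. So the embedding $3C\subset S\subset\mathbb{P}^g$ is the one defined by the complete linear system $|L|$. Finally, a quadric that contains $3C$ contains $S$, because $H^0(\sO_S(-C))=0$. Therefore $S$ is the intersection of the quadrics containing $3C$, and $C$ is the reduced subcurve of $3C$.
\end{proof}

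\begin{thebibliography}{DR3}

\bibitem[APP]{APP} A. Abreu, M. Pacini, N. Pagani, \emph{Extending Andreotti's proof of Torelli's theorem to nodal curves}, arXiv:2609.17502.

\bibitem[BF]{BF} D. Z. Bai, D. Fang, \emph{Non-reduced components of global nilpotent cones}, arXiv:2604.01331.

\bibitem[BE]{BE} D. Bayer, D. Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. 347 (1995), 719--756.

\bibitem[BG]{BG} I. Biswas, T. L. G\'omez, \emph{A Torelli theorem for the moduli space of Higgs bundles on a curve}, Q. J. Math. 54 (2003), 159--169.

\bibitem[Br]{Br} J. Brian\c{c}on, \emph{Description de $\mathrm{Hilb}^n\,\mathbb{C}\{x,y\}$}, Invent. Math. 41 (1977), 45--89.

\bibitem[CV]{CV} L. Caporaso, F. Viviani, \emph{Torelli theorem for stable curves}, J. Eur. Math. Soc. 13 (2011), 1289--1329.

\bibitem[CK]{CK} D. Chen, J. L. Kass, \emph{Moduli of generalized line bundles on a ribbon}, J. Pure Appl. Algebra 220 (2016), 822--844.

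\bibitem[DEL]{DEL} R. Donagi, L. Ein, R. Lazarsfeld, \emph{Nilpotent cones and sheaves on K3 surfaces}, in: Birational algebraic geometry, Contemp. Math. 207 (1997), 51--61.

\bibitem[DR1]{DR1} J.-M. Dr\'ezet, \emph{Faisceaux coh\'erents sur les courbes multiples}, Collect. Math. 57 (2006), 121--171.

\bibitem[DR2]{DR2} J.-M. Dr\'ezet, \emph{Faisceaux sans torsion et faisceaux quasi localement libres sur les courbes multiples primitives}, Math. Nachr. 282 (2009), 919--952.

\bibitem[DR3]{DR3} J.-M. Dr\'ezet, \emph{Param\'etrisation des courbes multiples primitives}, Adv. Geom. 7 (2007), 559--612.

\bibitem[G]{G} M. L. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[Ha]{Ha} T. Hausel, \emph{Enhanced mirror symmetry for Langlands dual Hitchin systems}, arXiv:2112.09455.

\bibitem[HH]{HH} T. Hausel, N. Hitchin, \emph{Very stable Higgs bundles, equivariant multiplicity and mirror symmetry}, Invent. Math. 228 (2022), 893--989.

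\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[L]{L} Y. Luan, \emph{Irreducible components of Hilbert scheme of points on non-reduced curves}, arXiv:2210.01170.

\bibitem[N]{N} Y. Namikawa, \emph{A new compactification of the Siegel space and degeneration of Abelian varieties, II}, Math. Ann. 221 (1976), 201--241.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem[S]{S} M. Savarese, \emph{Generalized line bundles on primitive multiple curves and their moduli}, arXiv:1902.09463.

\bibitem[SV]{SV} M. Savarese, F. Viviani, \emph{Moduli of sheaves on ribbons}, arXiv:2502.01412.

\bibitem[W]{W} M. Woolf, \emph{Nef and effective cones on the moduli space of torsion sheaves on the projective plane}, arXiv:1305.1465.

\end{thebibliography}

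\end{document}
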